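# High-dimensional character varieties of knot groups from a single representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedl and Heusener proved that, for every non-trivial knot and arbitrarily large $n$, the variety of irreducible $\mathrm{SL}_n(\mathbb C)$-characters has a component of dimension at least $n$. We give a short proof with a better dimension bound. Instead of studying a family of representations, we construct one irreducible representation and count its algebraically independent traces. The only deep input is that the knot group has a non-abelian finite quotient.

## 1. Introduction

Let $K\subset S^3$ be a non-trivial knot with exterior $E$ and group $G=\pi_1(E)$. Let $X_n$ be the $\mathrm{SL}_n(\mathbb C)$-character variety of $G$. We use only its basic properties [LM]:

- it is an affine algebraic set whose points are the characters of representations $G\to\mathrm{SL}_n(\mathbb C)$;
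- the functions $\chi\mapsto\chi(g)$ are regular;
- the characters of irreducible representations form a Zariski-open subset $X_n^{\rm irr}$.

A component is *high-dimensional* if its dimension is at least $n$.

### Previous results

Certain knots have high-dimensional components already for $n=2$; see Cooper and Long [CL] and, recently, Choi, Porti and Yoon [CPY]. For an arbitrary non-trivial knot, Friedl and Heusener [FH, Theorems 1.1 and 1.2] proved that $X_n$, and even $X_n^{\rm irr}$, has a high-dimensional component for infinitely many $n$. Their quantitative result [FH, §3] is that there is a $k$ such that, for every even $m$,
$$\dim X_p^{\rm irr}\ \ge\ \frac{m^2}{k}-1\qquad\text{for some } p \text{ with } m\le p\le km.$$

Theirs is the only proof I know of. It starts from the theorem of Cooper, Long and Reid [CLR] that a finite-index subgroup of $G$ maps onto the free group $F_2$, and it induces the whole character variety of $F_2$ up to $G$. It then has three stages.

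1. The dimension of the induced family is computed from the dimension of the character variety of $F_2$ and A. Rapinchuk's theorem [Ra1] that induction has finite fibres.
2. The induced representations are decomposed into irreducible ones. This uses the normal core, Mackey's formula and a semisimplicity criterion.
3. The family is covered by constructible sets indexed by decomposition type. A dimension count and a pigeonhole argument then select one summand.

### The result

**Theorem.** *There is an integer $k\geq 1$ such that, for every $m\ge2$:*

*(a) $\dim X_p^{\rm irr}\ge m^2-1$ for some $p$ with $m\le p\le km$;*

*(b) $\dim X_n\ge m^2-1$ for every $n\ge km$.*

*Consequently $X_p^{\rm irr}$ has a high-dimensional component for infinitely many $p$, and $X_n$ has one for every $n\ge k(k+1)$.*

To see the last sentence, note that $m^2-1\ge k(m+1)$ when $m>k$. In (a) this exceeds $p$. In (b) it exceeds $n$ if we take $m=\lfloor n/k\rfloor$.

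### What is new

We keep Friedl and Heusener's idea of inducing from a subgroup with a free quotient, but we need none of the three stages above. We induce a *single* representation with transcendental entries and take *any* irreducible quotient. This quotient still contains the original representation, so it retains all of its eigenvalues. A one-line trace identity then recovers the original entries.

No parameters are shared out among summands. This is why (a) has $m^2$ in place of $m^2/k$. The subgroup need not be normal, and $m$ need not be even.

Section 2 gives this argument. Section 3 proves the case of the Cooper–Long–Reid theorem that we need, which [FH] quotes. Section 4 is not needed for the Theorem. It recovers the result of [FH] on the figure-eight knot without Mackey's irreducibility criterion.

Several ingredients are familiar. Passing to a constituent of an induced representation is standard in representation growth; see for example [Cr, §3]. Our use of eigenvalues can be seen as a pointwise analogue of the finiteness results in [Ra1]. Adding trivial summands, as we do for (b), appears in [Ra2, §2].

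## 2. Proof of the Theorem

We first record a standard principle. Write $\mathbb Q(\operatorname{tr}\rho)$ for the field generated by the traces of a representation $\rho$.

**Lemma 1.** *Let $\rho\colon G\to\mathrm{SL}_n(\mathbb C)$ be a representation with $\operatorname{trdeg}_{\mathbb Q}\mathbb Q(\operatorname{tr}\rho)\ge d$. Then $\dim X_n\ge d$. If $\rho$ is irreducible, then $\dim X_n^{\rm irr}\ge d$.*

*Proof.* Choose $g_1,\dots,g_d\in G$ whose traces $z_i=\operatorname{tr}\rho(g_i)$ are algebraically independent over $\mathbb Q$. Let $(w_1,\dots,w_d)\in\mathbb C^d$ be any algebraically independent tuple. Extending both tuples to transcendence bases of $\mathbb C$, we get a field automorphism of $\mathbb C$ with $z_i\mapsto w_i$. Apply it to the matrix entries of $\rho$. The result is a representation into $\mathrm{SL}_n(\mathbb C)$, irreducible if $\rho$ is, with trace $w_i$ at $g_i$.

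The algebraically independent tuples are dense in $\mathbb C^d$, since their complement is a countable union of hypersurfaces. So the regular map $\chi\mapsto(\chi(g_1),\dots,\chi(g_d))$ from $X_n$, respectively $X_n^{\rm irr}$, to $\mathbb C^d$ has dense image. ∎

Fix $m\ge 2$. Choose $m^2$ algebraically independent complex numbers $a_i$ $(1\le i\le m)$ and $b_{ij}$ $(2\le i\le m,\ 1\le j\le m)$. Put $b_{1j}=1$ for all $j$, and let
$$A=\operatorname{diag}(a_1,\dots,a_m),\qquad B=(b_{ij}).$$
Both matrices are invertible, since their determinants are non-zero integer polynomials in the chosen numbers. The projection onto the $i$-th coordinate axis is
$$P_i=\prod_{j\ne i}\frac{A-a_jI}{a_i-a_j}.\tag{1}$$
So a non-zero subspace invariant under $A$ and $B$ contains some basis vector $e_j$, and then contains $P_iBe_j=b_{ij}e_i$ for every $i$. Thus $A$ and $B$ together act irreducibly on $\mathbb C^m$.

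**Lemma 2.** *Let $\sigma\colon G\to\mathrm{GL}(V)$ be an irreducible representation of dimension $p$. Suppose that two elements of $G$ preserve a subspace $W\cong\mathbb C^m$ of $V$ and act on it by $A$ and $B$. Then $\dim X_p^{\rm irr}\ge m^2-1$, and $\dim X_n\ge m^2-1$ for all $n\ge p$.*

*Proof.* Let $\ell\colon G\to\mathbb Z$ be the abelianization. Since $\det\sigma$ factors through $\ell$, there is $\lambda\in\mathbb C^*$ such that the irreducible representation $\rho(g)=\lambda^{-\ell(g)}\sigma(g)$ has determinant $1$. Let $L\subset\mathbb C$ be the algebraic closure of $\mathbb Q(\operatorname{tr}\rho)(\lambda)$.

The field $L$ contains $\operatorname{tr}\sigma(g^r)$ for all $g$ and $r$. By Newton's identities it contains the coefficients of the characteristic polynomial of each $\sigma(g)$, and hence its eigenvalues. Restricting to $W$, we see that $L$ contains the eigenvalues, and so the trace, of every word in $A$ and $B$.

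In particular $a_i\in L$ for all $i$. By (1), each $P_i$ is then a polynomial in $A$ with coefficients in $L$. Therefore $L$ contains
$$\operatorname{tr}(P_1BP_iBP_jB)=b_{1i}\,b_{ij}\,b_{j1}=b_{ij}\,b_{j1}\qquad(1\le i,j\le m).$$
Taking $i=1$ gives $b_{j1}\in L$, and dividing gives $b_{ij}\in L$.

So $L$ has transcendence degree at least $m^2$, and $\mathbb Q(\operatorname{tr}\rho)$ has transcendence degree at least $m^2-1$. Apply Lemma 1 to $\rho$, and to the direct sum of $\rho$ with the trivial representation of dimension $n-p$. ∎

*Proof of the Theorem.* By Proposition 3 below, some subgroup $H\le G$ of finite index $k$ maps onto $F_2$. Sending the generators of $F_2$ to $A$ and $B$ makes $W=\mathbb C^m$ a simple $H$-module. The induced module
$$U=\mathbb C[G]\otimes_{\mathbb C[H]}W$$
has dimension $km$. It contains $W=1\otimes W$ as an $H$-submodule, and $W$ generates it as a $G$-module.

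Let $V$ be the quotient of $U$ by a maximal proper $G$-submodule, so that $V$ is irreducible. The $H$-map $W\to V$ is non-zero because $W$ generates $U$. It is therefore injective, because $W$ is simple. Hence $m\le\dim V\le km$, and Lemma 2 applied to $V$ gives (a) and (b). ∎

## 3. The free quotient

**Proposition 3** (Cooper–Long–Reid [CLR]). *Some finite-index subgroup of $G$ maps onto $F_2$.*

The cyclic-cover method below comes from [CLR] and Howie [Ho]; see also [Bu] and [La]. I claim no novelty for it. For knots it is particularly short, because any non-abelian finite quotient supplies the first cover.

We quote two results: the group of a non-trivial knot is non-abelian (by Dehn's lemma [Pa]), and knot groups are residually finite (Thurston and Hempel [He]). Together they show that $G$ has a non-abelian finite quotient $\Gamma$.

*Proof.* Cohomology has integer coefficients, and we identify $H^1$ with homotopy classes of maps to the unit circle $S^1\subset\mathbb C$. If $M$ is a connected finite cover of $E$ with $r$ boundary tori, then
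$$b_1(M)\ge r.\tag{2}$$
Indeed, $M$ has Euler characteristic $0$, so $b_1(M)=1+b_2(M)$. The exact sequence $\mathbb Z=H_3(M,\partial M)\to H_2(\partial M)=\mathbb Z^r\to H_2(M)$ gives $b_2(M)\ge r-1$.

*Step 1: three boundary tori.* The image of $\pi_1(\partial E)$ in $\Gamma$ is abelian, so it is a proper subgroup. It is not normal, since the conjugates of a meridian generate $G$. So its index is at least $3$. This index is the number of boundary tori of the regular cover $M\to E$ with group $\Gamma$.

Fix a boundary torus $T$ of $M$. By (2) we have $b_1(M)\geq 3>b_1(T)$, so some primitive class in $H^1(M)$ vanishes on $T$. Represent it by a map $f\colon M\to S^1$ that is simplicial for suitable triangulations. Fix a closed edge $e$ of $S^1$, and let $Y$ be the finite complex $f^{-1}(e)$.

*Step 2: a cyclic cover.* Put $d=b_1(Y)+2$ and
$$M'=\{(x,z)\in M\times S^1: f(x)=z^d\},\qquad u(x,z)=z.$$
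Then $M'$ is a $d$-fold cover of $M$, and it is connected because $[f]$ is primitive. The class $[u]\in H^1(M')$ is non-zero, since $d[u]$ is the pull-back of $[f]$ to a finite cover. As $f|_T$ is null-homotopic, $T$ lifts to $d$ boundary tori. Hence $b_1(M')\ge d$ by (2).

Choose an arc $J\subset S^1$ that $z\mapsto z^d$ maps homeomorphically onto $e$. Then $Y'=u^{-1}(J)$ is a subcomplex of $M'$ homeomorphic to $Y$. So the kernel of $H^1(M')\to H^1(Y')$ has rank at least $2$, and it contains a class linearly independent of $[u]$. By homotopy extension, this class is represented by a map $v\colon M'\to S^1$ equal to $1$ on $Y'$.

*Step 3: a map to a wedge of circles.* Let $c\colon S^1\to S^1$ be a degree-one map equal to $1$ outside $J$. Then $c\circ u=1$ outside $Y'$, while $v=1$ on $Y'$. Hence $(c\circ u,v)$ maps $M'$ into
$$(S^1\times\{1\})\cup(\{1\}\times S^1)=S^1\vee S^1.$$
The image of $\pi_1(M')$ in $\pi_1(S^1\vee S^1)$ is a free group. Its rank is at least $2$, since the independent homomorphisms $[u],[v]\colon\pi_1(M')\to\mathbb Z$ factor through it. So $\pi_1(M')$ maps onto $F_2$. ∎

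**Remark.** The one deep input cannot be weakened, because the Theorem implies it. Finitely generated linear groups are residually finite (Malcev). So if all finite quotients of $G$ were abelian, every representation of $G$ would factor through $\mathbb Z$, and $X_n$ would have dimension $n-1$ for all $n$.

## 4. The figure-eight knot

**Corollary.** *For the figure-eight knot, $\dim X_{5m}^{\rm irr}\ge m^2-1$ for every $m\ge2$.*

For even $m$ this is [FH, Corollary 1.3].

*Proof.* Here $G=\langle s,t\mid st^{-1}s^{-1}ts=tst^{-1}s^{-1}t\rangle$. We insert our $A$ and $B$ into the block matrices found in [FH, §4]:
$$\sigma(s)=\begin{pmatrix}I&0&0&0&0\\0&0&0&0&B\\0&0&0&I&0\\0&0&A&0&0\\0&A&0&0&0\end{pmatrix},\qquad
\sigma(t)=\begin{pmatrix}0&A&0&0&0\\I&0&0&0&0\\0&0&0&0&B\\0&0&0&I&0\\0&0&A&0&0\end{pmatrix}.$$
Both sides of the relation give the matrix whose non-zero blocks are $I$, $I$, $BA$, $B^{-1}$, $AB$, in positions $(1,4)$, $(2,3)$, $(3,2)$, $(4,1)$, $(5,5)$. So $\sigma$ is a representation on $(\mathbb C^m)^5$, and it permutes the five summands transitively. The elements $t^2$ and $t^{-1}s^2t^{-1}$ preserve the first summand $W$ and act on it by $A$ and $B$. By Lemma 2, it remains to show that $\sigma$ is irreducible.

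We have $\sigma(s^2)=\operatorname{diag}(I,BA,A,A,AB)$. None of $A$, $AB$, $BA$ has eigenvalue $1$, because $\det(I-A)$ and $\det(I-AB)=\det(I-BA)$ are integer polynomials with constant term $1$ in our algebraically independent numbers. So the projection onto $W$ is a polynomial in $\sigma(s^2)$.

By transitivity, a non-zero invariant subspace contains a vector with non-zero $W$-component. It therefore meets $W$ non-trivially. Since $A$ and $B$ act irreducibly, it contains $W$, and so it contains all five summands. ∎
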